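\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exa}{Example}
\newtheorem{dfn}{Definition}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Rate-Distortion Bound\\ for General Sets and Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the lower bound of Riegler, Koliander, and B\"olcskei on the rate-distortion function of a random variable with a subregular reference measure. The bound has two regimes, and in one of them it involves the minimum of a strictly convex function built from the incomplete gamma function. We observe that both regimes come from the Laplace transform of a single measure on the half-line. Tonelli's theorem then gives the bound, and H\"older's inequality gives the convexity. No duality theorem is used, and two assumptions on the distortion function turn out to be unnecessary. For finite reference measures, the same argument yields a strictly larger bound, which is the best possible in terms of the given constants.
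\end{abstract}

\section{Introduction and Mathematical Setup}
The subject of this note is the lossy compression of random variables that live on sets such as manifolds and fractals. These typically have no Lebesgue density, so that classical bounds in terms of differential entropy say nothing about them.

Rate-distortion (R-D) theory \cite{sh59,be71} starts from two measurable spaces $\setX$ and $\setY$, a measurable distortion function $\rho\colon\setX\times\setY\to[0,\infty]$, and a random variable $X$ with values in $\setX$. The R-D function of $X$ is
\begin{equation*}
R(D)=\inf_{Y:\,\E[\rho(X,Y)]\leq D} I(X,Y),
\end{equation*}
where $Y$ takes values in $\setY$. Throughout, $\mu$ is a reference measure for $X$. By this we mean that $\mu$ is $\sigma$-finite, that $X$ has a density $f$ with respect to $\mu$, and that $h_\mu(X)=-\E[\log f(X)]$ is finite. The associated Shannon lower bound is
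\begin{equation}\label{eq:slb}
R_{\mathrm{SLB}}(D)=h_\mu(X)-\inf_{s\geq0}\big(sD+\log\nu(s)\big),
\end{equation}
where
\begin{equation*}
\nu(s)=\sup_{y\in\setY}\int e^{-s\rho(x,y)}\dd\mu(x).
\end{equation*}

The inequality $R\geq R_{\mathrm{SLB}}$ goes back to Shannon \cite{sh59}. Its abstract versions \cite[Theorem 55]{kopirihl16}, \cite[Theorem 2]{ko17}, and \cite[Lemma 2]{rikobo18} are deduced from Csisz\'ar's parametric representation of $R(D)$ \cite{cs74}. One can evaluate $\nu(s)$ for Lebesgue measure and powers of a norm \cite{yatagr80}, but in general it has to be estimated. Kawabata and Dembo \cite[Proposition 3.2]{kade94} obtained an explicit lower bound on $R(D)$ from a power-law bound on the measure of balls; see also \cite[Section 2]{lits19}. Riegler, Koliander, and B\"olcskei \cite[Theorem 1]{rikobo18} assume such a power law, for the reference measure and up to a radius $\delta_0$, and state a lower bound $R_{\mathrm L}$ on $R_{\mathrm{SLB}}$. Depending on the constants, $R_{\mathrm L}$ is given in closed form or through the minimum of a function $q$, which the theorem asserts to be strictly convex. The paper \cite{rikobo18} indicates the route but contains no proofs. Its authors develop the theory at length in \cite{rikobo23}, which is the work closest to ours.

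\emph{Contributions.}
We prove all assertions of \cite[Theorem 1]{rikobo18}. The simplification is to regard the upper bound on the measure of balls as the distribution function of a measure on the half-line, and to compare $\nu$ with the Laplace transform of that measure. One comparison covers both regimes, so no preliminary lemma on enlarging $\delta_0$ is needed. The same comparison shows that $q$ is a linear function plus the logarithm of a Laplace transform, so its strict convexity requires no computation. We also replace Csisz\'ar's theorem by one application of Jensen's inequality. As a result, $R(D)\geq R_{\mathrm{SLB}}(D)\geq R_{\mathrm L}(D)$ holds for every $D>0$, without the two assumptions that \cite{rikobo18} places on $\rho$. Finally, truncating the comparison measure improves the bound to an optimal one when $\mu$ is finite.

The individual tools are classical. In particular, estimating $\nu$ by integration over level sets is the established method in this subject (cf.\ \cite{kade94,lits19,rikobo23}), and for $\delta_0=\infty$ our estimate reduces to it. The Jensen argument is the usual proof of the easy half of R-D duality \cite{be71,cs74}, and the log-convexity of Laplace transforms is a textbook fact. What we add is the reduction of the whole theorem to the single line \eqref{eq:compare}. We know of no earlier proof of the assertions on $q$, but we have not made a line-by-line comparison with the proofs in \cite{rikobo23}.

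\emph{Notation.}
We write $\mu_X$ for the law of $X$ and set $M=\mu(\setX)\in(0,\infty]$. If $\mu_{X,Y}$ has a density $g$ with respect to $\mu_X\otimes\mu_Y$, then $I(X,Y)=\E[\log g(X,Y)]$; otherwise $I(X,Y)=\infty$. For $b>0$ and $s\in[0,\infty]$, we put $\gamma(b,s)=\int_0^s t^{b-1}e^{-t}\dd t$ and $\Gamma(b)=\gamma(b,\infty)$. Logarithms are natural, $0\cdot\infty=0$, and $\inf\emptyset=\infty$.

\section{Subregularity and Majorants}
We first recall the hypothesis of the theorem.

\begin{dfn}[{\cite[Definition 1]{rikobo18}}]
Let $k,m,c\in(0,\infty)$ and $\delta_0\in(0,\infty]$. We say that $\mu$ is $\rho^{1/k}$-subregular of dimension $m$ with constants $c,\delta_0$ if
\begin{equation}\label{eq:sub}
\mu(\{x:\rho(x,y)<\delta^k\})\leq c\delta^m
\end{equation}
whenever $y\in\setY$ and $0<\delta<\delta_0$.
\end{dfn}

The comparison we need does not depend on the right-hand side of \eqref{eq:sub} being a power.

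\begin{dfn}
A \emph{majorant} for $\mu$ is a nondecreasing, right-continuous function $F\colon[0,\infty)\to[0,\infty)$ with $F(0)=0$ and
\begin{equation*}
\mu(\{x:\rho(x,y)<u\})\leq F(u)\quad\text{for all $y\in\setY$, $u>0$.}
\end{equation*}
We denote by $\mathrm dF$ the Borel measure on $[0,\infty)$ that gives mass $F(u)$ to $[0,u]$, and by $L_F(s)=\int e^{-su}\dd F(u)$ its Laplace transform.
\end{dfn}

\begin{lem}\label{lem:compare}
If $F$ is a majorant for $\mu$ and $s>0$, then
\begin{equation}\label{eq:compare}
\nu(s)\leq\int_0^\infty F(t/s)\,e^{-t}\dd t=L_F(s).
\end{equation}
\end{lem}

\begin{proof}
Apply Tonelli's theorem twice to $e^{-su}=\int_{su}^\infty e^{-t}\dd t$. Setting $u=\rho(x,y)$ and integrating against $\mu$ gives
\begin{equation*}
\int e^{-s\rho(x,y)}\dd\mu(x)=\int_0^\infty\!\mu(\{x:\rho(x,y)<t/s\})\,e^{-t}\dd t,
\end{equation*}
and hence the inequality. Integrating in $u$ against $\mathrm dF$ gives the equality.
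\end{proof}

\section{The Lower Bound and Its Proof}
The next lemma is not needed for \cite[Theorem 1]{rikobo18} itself, which compares $R_{\mathrm L}$ with $R_{\mathrm{SLB}}$. We include it so that the resulting bound on $R(D)$ is self-contained too.

\begin{lem}\label{lem:slb}
For every $D\geq0$, we have $R(D)\geq R_{\mathrm{SLB}}(D)$.
\end{lem}

\begin{proof}
Let $Y$ satisfy $\E[\rho(X,Y)]\leq D$ and $I(X,Y)<\infty$. Then $\mu_{X,Y}$ has the density $w(x,y)=f(x)g(x,y)$ with respect to $\mu\otimes\mu_Y$, and $\E[\log w(X,Y)]=I(X,Y)-h_\mu(X)$ is finite. For $s\geq0$, Jensen's inequality yields
\begin{align*}
h_\mu(X)-I(X,Y)-sD
&\leq\E\left[\log\frac{e^{-s\rho(X,Y)}}{w(X,Y)}\right]\\
&\leq\log\int_{\{w>0\}}e^{-s\rho}\dd(\mu\otimes\mu_Y)\\
&\leq\log\nu(s).
\end{align*}
Now optimize over $s$ and $Y$.
\end{proof}

We turn to the main result.

\begin{thm}[{cf.\ \cite[Theorem 1]{rikobo18}}]\label{thm:main}
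Let $\mu$ be a reference measure for $X$ that is $\rho^{1/k}$-subregular of dimension $m$ with constants $c,\delta_0$. Assume that $\delta_0=\infty$ or $M<\infty$, and put $a=m/k$. Then, for every $D>0$,
\begin{equation*}
R(D)\geq R_{\mathrm{SLB}}(D)\geq R_{\mathrm L}(D),
\end{equation*}
with $R_{\mathrm L}$ as follows.

i) If $c\geq M\delta_0^{-m}$, then
\begin{equation*}
R_{\mathrm L}(D)=h_\mu(X)+\log\frac{(a/D)^a}{c\,\Gamma(a+1)}-a.
\end{equation*}

ii) If $c<M\delta_0^{-m}$, then
\begin{equation*}
R_{\mathrm L}(D)=h_\mu(X)-\min_{s\geq0}q(s,D),
\end{equation*}
where $q(s,D)=s\delta_0^{-k}D+p(s)$ and
\begin{equation*}
p(s)=\log\frac{M\,\Gamma(a+1)-(M-c\delta_0^m)\,\gamma(a+1,s)}{s^a},
\end{equation*}
with $p(0)=\infty$. Here $q(\cdot,D)$ is strictly convex on $(0,\infty)$ and has exactly one minimizer $s_0$, which is the only solution of $\delta_0^k\,p'(s_0)=-D$.
\end{thm}

\begin{proof}
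The first inequality is Lemma \ref{lem:slb}. For the second, put $r=\delta_0^k$ and $C=\max\{c,M\delta_0^{-m}\}<\infty$. The function
\begin{equation}\label{eq:F}
F(u)=\begin{cases}cu^a&\text{if $0\leq u<r$},\\ Cu^a&\text{if $u\geq r$}\end{cases}
\end{equation}
is a majorant for $\mu$: for $u<r$ this is \eqref{eq:sub}, and for $u\geq r$ we have $F(u)\geq M$. Inserting \eqref{eq:F} into \eqref{eq:compare} gives, for $s>0$,
\begin{equation}\label{eq:L}
\nu(s)\leq L_F(s)=\frac{C\,\Gamma(a+1)-(C-c)\,\gamma(a+1,rs)}{s^a}.
\end{equation}
In case i), $C=c$, and the bound follows by taking $s=a/D$ in \eqref{eq:slb}. In case ii), $r<\infty$ and $Cr^a=M$, so \eqref{eq:L} shows that
\begin{equation}\label{eq:q}
q(s,D)=(s/r)D+\log L_F(s/r).
\end{equation}
Hence $R_{\mathrm{SLB}}(D)\geq h_\mu(X)-q(s,D)$ for every $s>0$.

It remains to verify the assertions on $q$. For distinct $s,s'>0$ and $\theta\in(0,1)$, H\"older's inequality gives
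\begin{equation*}
L_F(\theta s+(1-\theta)s')<L_F(s)^\theta L_F(s')^{1-\theta}.
\end{equation*}
The inequality is strict because $\mathrm dF$ is not concentrated at one point, so that $e^{-su}/e^{-s'u}$ is not $\mathrm dF$-a.e.\ constant. By \eqref{eq:q}, $q(\cdot,D)$ is strictly convex. Since $\gamma(a+1,s)\leq\Gamma(a+1)$,
\begin{equation*}
q(s,D)\geq sD/r-a\log s+\log\big(c\delta_0^m\,\Gamma(a+1)\big),
\end{equation*}
which tends to $\infty$ as $s\to0$ and as $s\to\infty$. The differentiable, strictly convex function $q(\cdot,D)$ therefore has exactly one minimizer, namely the only zero of its derivative $D/r+p'(s)$.
\end{proof}

The statement in \cite{rikobo18} assumes in addition that $\inf_y\rho(x,y)=0$ for all $x$, that $\E[\min_{y\in\mathcal B}\rho(X,y)]<\infty$ for some finite $\mathcal B\subseteq\setY$, and that $D>\inf\{D'\geq0:R(D')<\infty\}$. It is thus contained in Theorem \ref{thm:main}.\footnote{We have made explicit two conventions of \cite{rikobo18}: that $m>0$, and that the assertions on $q$ refer to case ii), where $q$ is used. Neither can be dropped. For $m=0$, the function $p(s)=\log(c+(M-c)e^{-s})$ has a bounded derivative, so $\delta_0^kp'(s_0)=-D$ has no solution for large $D$. For finite $M$ and $\delta_0$ and $c\to\infty$, the function $p(s)-\log(c\delta_0^m)$ converges pointwise to $\log(s^{-a}\gamma(a+1,s))$. This limit tends to $-\infty$ at both ends of $(0,\infty)$, so $p$ is not convex for large $c$.}

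The rest of this note records what the argument gives beyond that statement. By Lemmas \ref{lem:compare} and \ref{lem:slb}, every majorant $G$ for $\mu$ satisfies $R(D)\geq R_{\mathrm{SLB}}(D)\geq R_G(D)$, where
\begin{equation*}
R_G(D)=h_\mu(X)-\inf_{s>0}\big(sD+\log L_G(s)\big).
\end{equation*}
By \eqref{eq:compare}, decreasing $G$ can only increase $R_G$. As no ball has measure greater than $M$, there is an immediate improvement.

\begin{cor}\label{cor:trunc}
In the setting of Theorem \ref{thm:main}, let $M<\infty$ and $F_*=\min\{F,M\}$ with $F$ from \eqref{eq:F}. Then, for every $D>0$,
\begin{equation*}
R_{\mathrm{SLB}}(D)\geq R_{F_*}(D)>R_{\mathrm L}(D).
\end{equation*}
\end{cor}

\begin{proof}
The function $F_*\leq F$ is a majorant, and $F_*(u)<F(u)$ for large $u$. Thus $L_{F_*}(s)<L_F(s)$ for all $s>0$. The proof of Theorem \ref{thm:main} shows that $R_{\mathrm L}(D)=h_\mu(X)-sD-\log L_F(s)$ with $s=a/D$ in case i) and $s=s_0/r$ in case ii).
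\end{proof}

\section{Examples}
The first example revisits the unit circle treated in \cite{rikobo18}. The second shows that the bound $R_{F_*}$ is attained.

\begin{exa}[Uniform distribution on the unit circle]
Take $\setX=\setY=\mathbb R^2$ and $\rho(x,y)=\|x-y\|_2^2$, and let $\mu=\mu_X$ be normalized arc length on the unit circle, so that $h_\mu(X)=0$. Fix $u\in(0,1)$. No point $x$ of the circle has $\rho(x,0)<u$. If $\|y\|_2=t>0$ and $x$ makes the angle $\theta\in(-\pi,\pi]$ with $y$, then $\rho(x,y)<u$ implies
\begin{equation*}
\cos\theta>\frac{1-u+t^2}{2t}\geq\sqrt{1-u},
\end{equation*}
and so $|\theta|<\arcsin\sqrt u$. A majorant is therefore given by $G(u)=\pi^{-1}\arcsin\sqrt u$ for $u<1$ and $G(u)=1$ for $u\geq1$. Substituting $u=\sin^2\theta$ and adding the jump at $u=1$, we find
\begin{equation*}
L_G(s)=\frac1\pi\int_0^{\pi/2}e^{-s\sin^2\theta}\dd\theta+\frac{e^{-s}}2.
\end{equation*}
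In \cite[Example 1]{rikobo18}, $R_{\mathrm L}$ is computed with $m=1$, $k=2$, and $c=\arcsin(\delta_0)/(\pi\delta_0)$, and is then maximized numerically over $\delta_0\in(0,1]$. Each of the corresponding functions \eqref{eq:F} lies above $G$, by convexity of $\arcsin$ on $[0,1]$ for $u<\delta_0^2$, and because $F(u)\geq1$ otherwise. Hence $R_G$ is at least as large as all these bounds, and no search over $\delta_0$ is needed.
\end{exa}

\begin{exa}[A source attaining the bound]
Fix any $k,m,c,M\in(0,\infty)$ and $\delta_0\in(0,\infty]$, and define $a$, $r$, and $F_*$ as above. Let $\setX=\setY=[0,M)$, let $\mu$ be Lebesgue measure, and let $X$ be uniform, so that $h_\mu(X)=\log M$. With $\ominus$ denoting subtraction modulo $M$, put
\begin{equation*}
\rho(x,y)=\varphi(x\ominus y),\qquad\varphi(v)=\min\{(v/c)^{1/a},r\}.
\end{equation*}
Then $\mu(\{x:\rho(x,y)\leq u\})=F_*(u)$ for all $y$ and $u$. Consequently, \eqref{eq:sub} holds and $\nu=L_{F_*}$.

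Fix $D>0$ and let $\psi(s)=sD+\log\nu(s)$. This function is differentiable on $[0,\infty)$, as $\varphi$ is bounded. It tends to $\infty$ with $s$, as $\nu(s)\geq e^{-sD/2}F_*(D/2)$. Let $s_*\geq0$ minimize $\psi$, and let $Z$ be independent of $X$ with density $e^{-s_*\varphi}/\nu(s_*)$ on $[0,M)$. Minimality gives
\begin{equation*}
\psi'(s_*)=D-\E[\varphi(Z)]\geq0\quad\text{and}\quad s_*\psi'(s_*)=0.
\end{equation*}
We use the classical additive test channel $Y=X\ominus Z$. It satisfies $\E[\rho(X,Y)]=\E[\varphi(Z)]\leq D$. Since $Y$ is uniform,
\begin{align*}
I(X,Y)&=\log M-s_*\E[\varphi(Z)]-\log\nu(s_*)\\
&=\log M-\psi(s_*)=R_{F_*}(D).
\end{align*}
Thus $R(D)=R_{F_*}(D)$ for all $D>0$. In particular, for finite $M$, no generally valid lower bound of the form $h_\mu(X)+\Phi(k,m,c,\delta_0,M,D)$ can exceed $R_{F_*}(D)$.
\end{exa}

\end{document}
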